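# The RO(C₂)-graded integral cohomology of finite C₂-complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hazel computed the RO(C₂)-graded cohomology, with constant integral coefficients, of closed surfaces with involution. We extend her decomposition from surfaces to all finite C₂-CW complexes, lift it to a splitting of spectra, and determine exactly which summands occur, up to shifts. We also compute the annihilator of the top class of a closed manifold with involution in every dimension, which settles two questions left open by Hazel.

## 1. Introduction

Let $G=C_2=\{1,g\}$. Write $H^{p,q}$ for Bredon cohomology with coefficients in $\underline{\mathbb Z}$, where $p$ is the topological degree and $q$ is the weight. Put $\mathbb M=H^{*,*}(pt)$.

### Previous results

Hazel [H2] computed the $\mathbb M$-module $H^{*,*}(X)$ for every closed $G$-surface $X$, using Dugger's classification of these surfaces. Real algebraic curves had been treated by dos Santos and Lima-Filho [SL].

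Hazel also defined a top class for nonfree $G$-manifolds of any dimension. She showed that it generates a free submodule in the orientable case, and has order 2 or 4 otherwise. In the nonorientable case she left open which order occurs and which submodule the class generates.

For arbitrary finite complexes, a structure theorem is known with mod 2 coefficients. It is due to C. May [M], and Dugger, Hazel and May [DHM] refined it to a classification of compact $H\underline{\mathbb F}_2$-modules. I know of no earlier integral version.

### Setting

Put $T=\mathbb Z$ and $F=\mathbb ZG$. Let $\mathcal K$ be the homotopy category of bounded chain complexes whose terms are finite sums of copies of $T$ and $F$.

We use the standard monoidal equivalence between compact $H\underline{\mathbb Z}$-modules and $\mathcal K$ [SS, PSW, TW]. It takes $H\underline{\mathbb Z}\wedge Y$, for a finite $G$-CW spectrum $Y$, to the cellular chain complex of $Y$. For a space $X$, write $C(X)$ and $\tilde C(X)$ for its unreduced and reduced chains.

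We also write $S^{p,q}$ for the reduced chains of the sphere $S^{p,q}$. This object is invertible, and
$$H^{p,q}(C)=[C,S^{p,q}].$$

Recall the structure of $\mathbb M$ from [H2, §2]. It has infinite cyclic summands generated by $x^j$ and $\theta/x^j$ for $j\ge0$, where $|x|=(0,2)$ and $\theta/x^j$ is the transfer of a generator. All its other groups are killed by 2. The class $\rho\in\mathbb M^{1,1}$ satisfies $\rho^{-1}\mathbb M=\mathbb F_2[\rho^{\pm1},x]$. Since $\rho$ kills $H^{*,*}(F)$, we have:

(1.1) The class $\rho$ acts nilpotently on $H^{*,*}(C)$ if all terms of $C$ are free.

### The summands

A *diagram* is a finite connected graph, with parallel edges allowed, carrying the following labels.

- Each vertex has a degree in $\mathbb Z$ and is either *free* or *fixed*.
- Each edge is directed and lowers degree by one. It has a sign $\pm$ and an integer weight $\ge1$.
- Each vertex meets at most one edge of each sign, and $-$ edges join free vertices.
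- A $+$ edge has odd weight exactly when it joins a free vertex and a fixed vertex.

A diagram defines a complex with a copy of $F$ for each free vertex and a copy of $T$ for each fixed vertex. An edge $v\to u$ contributes to $dv$ as follows.

| sign | weight | $v\to u$ | term in $dv$ |
|---|---|---|---|
| $-$ | $m$ | free → free | $(1-g)^m u$ |
| $+$ | $2m$ | free → free | $(1+g)^m u$ |
| $+$ | $2m$ | fixed → fixed | $2^m u$ |
| $+$ | $2m+1$ | free → fixed | $2^m u$ |
| $+$ | $2m+1$ | fixed → free | $2^m(1+g)u$ |

Adjacent edges have opposite signs, so $d^2=0$. Every diagram is a path or a cycle, and fixed vertices occur only at the ends of paths. We use three families of complexes.

- A **string** is the complex of a path. A single vertex counts as a path.
- A **band** is given by a cycle with no nontrivial label-preserving rotation, together with an indecomposable local system on it, with monodromy $J\in GL_r(\mathbb F_2)$. Its complex has $F^r$ at each vertex, and one edge is multiplied by a lift of $J$ to $GL_r(\mathbb Z)$. Section 2 shows that the choices do not matter.
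- A **Moore complex** is a shift of $L^\pm(\ell^m)=(F\xrightarrow{a+bg}F)$. Here $\ell$ is an odd prime, $m\ge1$, $a\pm b=\ell^m$ and $a\mp b=1$.

For example, put $\nu_j=1+(-1)^jg$. For $k\ge1$, the sphere $S^{n,k}$ is the string with a fixed vertex $e_0$ of degree $n-k$, free vertices $e_1,\dots,e_k$, and
$$de_1=e_0,\qquad de_{j+1}=\nu_je_j\quad(j\ge1).\tag{1.2}$$
The cone of $x^j:T[2j]\to S^{2j,2j}$, for $j\ge1$, is the string with $2j$ free vertices
$$N_j=\bigl(T\xrightarrow{1+g}F\xrightarrow{1-g}F\xrightarrow{1+g}\cdots\xrightarrow{1-g}F\xrightarrow{1}T\bigr).$$

### New results

**Theorem A.** Every object of $\mathcal K$ is a finite direct sum of strings, bands and Moore complexes. The summands are unique up to order and isomorphism of their defining data. In particular, for every finite based $G$-CW complex $X$, the spectrum $H\underline{\mathbb Z}\wedge X$ and the $\mathbb M$-module $\tilde H^{*,*}(X)$ split accordingly.

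Section 3 gives a rule for reading off every group $H^{p,q}$ of every summand. Uniqueness refers to $H\underline{\mathbb Z}$-modules. The $\mathbb M$-module of a summand may split further, as $H^{*,*}(F)$ does.

**Theorem B.** An object $C\in\mathcal K$ satisfies $S^{p,q}\otimes C\simeq\tilde C(X)$ for some $p,q$ and some finite based $G$-CW complex $X$ if and only if no summand of $C$ is a shift of some $N_j$.

Now let $M$ be a closed connected $n$-manifold with a nontrivial involution that has fixed points. As in [H2], we assume the action is PL and locally linear. This includes smooth actions.

Let $k$ be the least codimension of a component of $M^G$. Collapsing onto a linear disc centred on such a component gives Hazel's *top class* $\omega\in H^{n,k}(M)$.

Call a component $B$ of $M^G$ *good* if $\operatorname{codim}B\equiv k\pmod 2$ and $w_1(M)|_B=0$. Let $b$ be the least codimension of a component that is not good, and put $e=\lfloor(b-k)/2\rfloor$. If all components are good, put $b=e=\infty$.

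**Theorem C.**

1. If $M$ is orientable, then $\omega:C(M)\to S^{n,k}$ is split surjective. Hence $\mathbb M\omega$ is a free direct summand of $H^{*,*}(M)$.
2. If $M$ is nonorientable, the annihilator of $\omega$ is the ideal
$$\bigl(4,\ 2x^e,\ 2\theta/x^j\ (j\ge0)\bigr),$$
where $2x^e$ is omitted if $e=\infty$. Thus $\omega$ has order 2 if some fixed component has codimension $k+1$, or if $w_1(M)$ is nonzero on a component of codimension $k$. Otherwise $\omega$ has order 4.
3. If $\omega$ has order 2, the fibre $K$ of $2:S^{n,k}\to S^{n,k}$ is a summand of $C(M)$. Hence $\Sigma^{n,k}\mathbb M_2$ is a summand of $H^{*,*}(M)$, where $\mathbb M_2=H^{*,*}(pt;\underline{\mathbb F}_2)$.

For nonorientable surfaces, Hazel found order 4 exactly when the fixed set has constant dimension and orientable normal bundle. She asked whether this pattern persists. By Theorem C, **both implications fail in dimension 3.**

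- On $S^{1,1}\times\mathbb{RP}^2$, with trivial action on the second factor, the fixed set consists of two surfaces with trivial normal bundles. The order is 2.
- Let $G$ act on $\mathbb{RP}^3$ by negating one coordinate, and take the connected sum with two conjugate nonorientable 3-manifolds. The fixed set is a point and a one-sided $\mathbb{RP}^2$. The order is 4.

Section 6 derives Hazel's surface theorems from Theorems A and C, as splittings of spectra and without the classification of $G$-surfaces. Only finitely many summands occur for surfaces. The last theorem shows that strings and bands of unbounded length and rank are needed from dimension 3 on.

**Theorem D.** Let $M$ be a closed connected oriented 3-manifold with a nontrivial, nonfree, smooth, orientation-preserving involution. Then
$$\tilde C(M)\simeq S^{3,2}\oplus(S^{1,1}\otimes P),$$
where $P$ is concentrated in degrees 0 and 1. Every string, band and Moore complex concentrated in these degrees is a summand of $P$ for some such $M$.

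The proof of Theorem A adapts the method of triples that Burban and Drozd [BD1] developed for complete nodal algebras over an algebraically closed field. We carry out the reduction over $\mathbb Z$ in full, and quote only the solution of the resulting matrix problem.

## 2. Proof of Theorem A

### The matrix problem

Let $E_i^+$ and $E_i^-$, for $i\in\mathbb Z$, be disjoint totally ordered sets of *labels*. Suppose some labels are grouped into disjoint pairs of distinct labels.

A *regular representation* over a field consists of:

- finite-dimensional spaces $U_a$, almost all zero, with $U_a=U_{a'}$ whenever $a$ and $a'$ are paired;
- isomorphisms $\gamma_i:\bigoplus_{a\in E_i^+}U_a\to\bigoplus_{a\in E_i^-}U_a$.

A family of automorphisms of these direct sums is *admissible* if it takes each $U_a$ into $\bigoplus_{a'\ge a}U_{a'}$ and has equal diagonal blocks at paired labels. Representations are considered up to admissible changes of basis.

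Consider a finite connected graph in which each vertex has a degree $i$ and two half-edges, labelled in $E_i^+$ and $E_i^-$ respectively. Every half-edge with a paired label is joined to a half-edge with the partner label. The other half-edges are left open.

A local system on this graph assigns a vector space to each edge or open half-edge, and to each vertex an isomorphism between its two spaces. It defines a regular representation, in which $U_a$ is the sum of the spaces on half-edges labelled $a$.

The following is the regular case of the classification of representations of bunches of chains ([NR], [B]; see also [BD2, Theorem 7.1]).

**Theorem 2.1.** Over any field, every regular representation is a direct sum of representations of two kinds: those given by paths with a rank one local system, and those given by cycles without nontrivial rotational symmetry with an indecomposable local system. The summands are unique up to order and isomorphism of labelled graphs with local systems.

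### Triples

Let $R=\mathbb Z[s]/(s^2-2)$, graded by $\mathbb Z/2$ with $s$ odd. Maps of graded $R$-modules will preserve parity. Define two additive functors on finite sums of $T$ and $F$.

- The functor $(-)_+$ sends $F$ and $T$ to the free $R$-modules on an even and an odd generator respectively. It sends $a+bg:F\to F$ to $a+b$. It sends both the augmentation $F\to T$ and the norm $T\to F$ to $s$.
- The functor $(-)_-$ sends $F$ to $\mathbb Z$ and $T$ to $0$. It sends $a+bg$ to $a-b$.

These rules respect composition, because the two composites of augmentation and norm are $2$ and $1+g$.

For a complex $A_+$ of graded free $R$-modules, let $\bar A_+$ be the even part of $A_+/s$. For a complex $A_-$ of free abelian groups, let $\bar A_-=A_-/2$. All complexes are bounded and finitely generated.

A *triple* consists of such complexes $A_+,A_-$ and an isomorphism $\gamma:H_*(\bar A_+)\to H_*(\bar A_-)$. An isomorphism of triples is a pair of homotopy equivalences compatible with $\gamma$. For $C\in\mathcal K$, the complexes $\bar C_+$ and $\bar C_-$ are the same complex $\bar C$. So $C$ determines a triple.

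**Lemma 2.2.** Objects of $\mathcal K$ with isomorphic triples are isomorphic.

*Proof.* The map $a+bg\mapsto(a+b,a-b)$ identifies $\mathbb ZG$ with the pairs of integers congruent mod 2. Checking on the four pairs of modules from $\{T,F\}$ gives an exact sequence of Hom complexes
$$0\to\operatorname{Hom}_G(C,D)\to\operatorname{Hom}(C_+,D_+)\oplus\operatorname{Hom}(C_-,D_-)\to\operatorname{Hom}(\bar C,\bar D)\to0.$$
By the long exact sequence, an isomorphism of triples is induced by a chain map $C\to D$.

Let $E$ be its cone. Then $E_+$, $E_-$ and $\bar E$ are contractible. The same sequence shows that $\operatorname{Hom}_G(E,E)$ is acyclic, so $E$ is contractible. ∎

### The two halves of a triple

Put $\pi=s$ for the sign $+$ and $\pi=2$ for the sign $-$. For the sign $-$, regard all generators as even.

**Lemma 2.3.** Each of $A_\pm$ is homotopy equivalent to a unique direct sum of complexes of the following kinds:

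- one generator;
- two generators with differential $\pi^m$, where $m\ge1$;
- two even generators with differential $\ell^m$, where $\ell$ is an odd prime and $m\ge1$.

*Proof.* Over $\mathbb Z$ this is standard. For $R$, embed $R\subset\mathbb R$ by $s=\sqrt2$. If $y,z$ are homogeneous and $z\ne0$, there is a homogeneous $c$, of the same parity as $y/z$, with $|y/z-c|\le\sqrt2/2<1$. The absolute values of homogeneous elements form a well-ordered set. So the Euclidean algorithm diagonalizes a homogeneous matrix by homogeneous row and column operations.

Diagonalize the lowest differential and split off its nonzero entries. This is possible because $R$ is a domain and $d^2=0$. By induction, $A_+$ is a sum of complexes with one or two generators.

Up to sign, a nonzero homogeneous element is $s^m$ times an odd integer. The Chinese remainder theorem now gives the stated list. Parity is irrelevant for $R/\ell^m$, since $s$ is invertible there. The summands are determined by the graded module $H_*(A_+)$, through its ranks and elementary divisors in each parity. ∎

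Call a summand $A$ *invisible* if $H_*(\bar A)=0$. The invisible summands are those of the third kind and those with only odd generators. The even generators of the remaining summands form a basis of $H_*(\bar A_\pm)$.

Label such a generator, of degree $i$, as follows. Its label is $\mathrm{out}_m$ if it is the source of $\pi^m$, it is $\mathrm{in}_m$ if it is the target of $\pi^m$, and it is $\infty$ if it stands alone. Let $E_i^\pm$ be the chain
$$\mathrm{out}_1<\mathrm{out}_2<\cdots<\infty<\cdots<\mathrm{in}_2<\mathrm{in}_1.$$
Pair $\mathrm{out}_m\in E_i^\pm$ with $\mathrm{in}_m\in E_{i-1}^\pm$, except when the sign is $+$ and $m$ is odd. In that case the other generator of the summand is odd.

**Lemma 2.4.** The automorphisms of $H_*(\bar A_\pm)$ induced by self-equivalences of $A_\pm$ are exactly the admissible ones.

*Proof.* Take a chain map between two summands that sends a labelled generator $v$ to $av'$, where $\pi\nmid a$.

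If $v$ is a cycle, so is $v'$. If $v$ represents a torsion homology class, so does $v'$. If the labels are $\mathrm{out}_m$ and $\mathrm{out}_{m'}$, the coefficient on the other generator is $a\pi^{m'-m}$, so $m\le m'$. If the labels are $\mathrm{in}_m$ and $\mathrm{in}_{m'}$, that coefficient is $a\pi^{m-m'}$, so $m\ge m'$.

Thus labels cannot decrease. For equal labels the coefficients on the two generators agree. So every induced automorphism is admissible.

Conversely, suppose the label of $v$ is strictly smaller than that of $v'$. There is a chain map $\phi$ between their summands with $\phi(v)=v'$ that sends the other generator, if any, to a multiple of $\pi$. It is given by the formulas above when both labels are "out" or both are "in", and otherwise it sends the other generator to zero. Since $\phi^2=0$, the map $1+\phi$ is an automorphism. It induces the elementary matrix $v\mapsto v+v'$.

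Admissible block diagonal matrices lift because $GL_r(\mathbb Z)\to GL_r(\mathbb F_2)$ is surjective. These two kinds of matrices generate the admissible group. ∎

*Proof of Theorem A.* By Lemmas 2.3 and 2.4, an isomorphism class of triples amounts to a list of invisible summands together with an isomorphism class of regular representations over $\mathbb F_2$.

The invisible summands are exactly the triples of Moore complexes and of strings without free vertices.

Take one of the graphs in Theorem 2.1, and regard its vertices as free. Delete the open half-edges labelled $\infty$. Complete every other open half-edge, which has sign $+$ and odd weight, by a new fixed vertex. This gives a bijection with the remaining strings and with the bands.

By the table in Section 1, a $+$ edge of weight $m$ contributes $s^m$ to $C_+$ and zero to $C_-$. A $-$ edge of weight $m$ contributes zero to $C_+$ and $2^m$ to $C_-$. So the triple of a string is the representation of its graph. For a band, a change of basis in one of $C_\pm$ moves $J$ into $\gamma$, and the same holds.

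Theorem 2.1 therefore says that each triple comes from exactly one list of strings, bands and Moore complexes. Lemma 2.2 completes the proof. ∎

Multiplying an edge map by $-1$ does not change the isomorphism class of the triple. We may therefore ignore such factors.

For $C=C(X)$ the triple is classical data of the orbit pair. The complex $C_-$ is $C_*(X/G,X^G)$ with coefficients twisted by the double cover. The complex $C_+$ is obtained from $C_*(X/G)$ by multiplying the incidence numbers from free cells to fixed cells by $s$. Reducing $C_+$ mod $s$ gives:

(2.5) The strings and bands of $C(X)$ have in total $\dim H_i(X/G,X^G;\mathbb F_2)$ free vertices and $\dim H_i(X^G;\mathbb F_2)$ fixed vertices of degree $i$. A band of rank $r$ is counted $r$ times.

## 3. The cohomology of the summands

Let $\tau=S^{1,1}\otimes-$. Then
$$H^{p,q}(C)=H^{p-q,0}(\tau^{-q}C),\qquad H^{i,0}(C)=H^i\operatorname{Hom}_G(C,\mathbb Z).$$
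So it suffices to compute weight zero and to describe $\tau$. Applying $\operatorname{Hom}_G(-,\mathbb Z)$ kills all $-$ edges, which proves the following.

**Proposition 3.1.** For a string, $H^{i,0}$ is the direct sum of:

- $\mathbb Z$ for each vertex of degree $i$ that meets no $+$ edge;
- $\mathbb Z/2^{\lfloor m/2\rfloor}$ for each $+$ edge of weight $m$ leaving a free vertex of degree $i$;
- $\mathbb Z/2^{\lceil m/2\rceil}$ for each $+$ edge of weight $m$ leaving a fixed vertex of degree $i$.

For a band of rank $r$, take $r$ copies of this sum. ∎

To describe $\tau$, traverse the diagram and record a word, which is cyclic for a band. A $+$ edge of weight $m$ gives $s^{-m}$ if traversed forwards and $s^m$ if traversed backwards. A $-$ edge likewise gives $t^{-m}$ or $t^m$.

At an end of a string, write $s^\infty$ for a missing $+$ edge, and $t^\infty$ for a missing $-$ edge at a free vertex. A single fixed vertex has the word $s^\infty$, which we regard as beginning, but not ending, at that vertex.

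Let $\lambda$ multiply a word on the left by $s$ if it begins at a fixed vertex, and on the right by $s^{-1}$ if it ends at one. Exponents add, $\infty+a=\infty$, and zeroth powers are deleted. Let $\sigma$ interchange $s^{2a}$ and $t^a$, including for $a=\infty$. Both operations remember which ends are fixed.

**Proposition 3.2.** On strings and bands, $\tau$ acts by $\lambda\sigma\lambda$, and hence $\tau^{-1}$ acts by $\lambda^{-1}\sigma\lambda^{-1}$. Under $\tau$:

- local systems and the degrees of fixed vertices are unchanged;
- each free vertex survives with its degree raised by one, unless it is the target of a weight one edge from a fixed vertex.

Also $\tau L^\pm(\ell^m)\simeq L^\mp(\ell^m)[1]$.

*Proof.* The complex $\tau C$ is the cone of the action map $\mathbb ZG\otimes_{\mathbb Z}C\to C$. Write $[c]=1\otimes c$, so that $d[c]=c-[dc]$.

Divide by the subcomplex generated by $[v]$ and $d[v]$ for all free generators $v$. It is contractible and degreewise split. What remains has a free generator $v'=[gv]$ for every generator $v$ of $C$, together with the old fixed generators.

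For free $v$ we have $dv'=g[dv]-[g\,dv]$. So the terms of $dv$ transform as follows:
$$(a+bg)u\ \mapsto\ -(a-bg)u'\quad(u\text{ free}),\qquad cu\ \mapsto\ -c(1-g)u'\quad(u\text{ fixed}).$$
The first formula gives $\sigma$ on edges between free vertices. It also settles bands and Moore complexes.

For fixed $v$ we have $dv'=v-[dv]$. There are three cases. In each we read the word starting at $v$.

*Case 1: $dv=0$.* Then $dv'=v$. By the second formula, an initial $s^{2m+1}$ becomes $st^{m+1}$. The word $s^\infty$ becomes $st^\infty$.

In the other cases $dv=2^m(1+g)u$ with $u$ free, or $dv=2^mu$ with $u$ fixed. In the new complex, $dv'=v-2^mu'$, and hence $dv=2^m\,du'$. The element $du'$ is $G$-invariant: it is zero, a multiple of $1+g$, or $u$ itself.

*Case 2: $m\ge1$.* Replace $v$ by $v^\circ=v-2^{m-1}(1+g)u'$. Then $dv^\circ=0$ and $dv'=v^\circ-(1-g)^mu'$. The new word begins with $st^{-m}$.

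*Case 3: $m=0$.* Then $u$ is free. Cancel $v'$ against $u'$, which identifies $u'$ with $v$. If $u$ has a $-$ edge of weight $j$, that edge has become a $+$ edge of weight $2j$. After the identification its weight is $2j+1$ if it enters $v$, and $2j-1$ if it leaves $v$. So an initial $s^{-1}t^a$ becomes $s^{2a+1}$, and $s^{-1}t^\infty$ becomes $s^\infty$. If both ends of that edge are cancelled in this way, it becomes $2^j:T\to T$.

In every case the result agrees with $\lambda\sigma\lambda$. ∎

**Example 3.3.** Let $D$ be the string $T\xleftarrow{1}F\xrightarrow{1-g}F$, with middle vertex in degree 2. Its word is $st^{-1}s^\infty$. Then $\tau^{-1}D$ has the word $s^{-3}t^\infty$, so $H^{2,1}(D)=\mathbb Z/4$. By Section 6, $H^{*,*}(D)$ is Hazel's module $\Sigma^{1,0}\mathbb D_4$.

## 4. Proof of Theorem B

**Necessity.** By (1.1), $\rho^{-1}\tilde H^{*,*}(X)\cong\rho^{-1}\tilde H^{*,*}(X^G)$. The complex $\tilde C(X^G)$ is a sum of shifts of $T$ and of complexes $T\xrightarrow{c}T$. For each of these, the localized cohomology is zero, a shift of $\mathbb F_2[\rho^{\pm1},x]$, or an extension of two such shifts. So $x$ acts injectively on $\rho^{-1}\tilde H^{*,*}(X)$.

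On the other hand, $\rho^{-1}H^{*,*}(N_j)$ is a shift of $\mathbb F_2[\rho^{\pm1},x]/(x^j)$. No shift of this module can be a summand.

**Sufficiency.** Every finite $G$-CW spectrum becomes a suspension spectrum of a finite complex after suspension by a representation. By Theorem A, it suffices to realize each allowed summand as the cellular complex of a finite $G$-CW spectrum.

Every map between finite sums of $T$ and $F$ is induced by a stable map between wedges of orbits. This realizes all two-term complexes, including the Moore complexes.

*Step 1: scaling a differential.* Suppose $Y$ realizes $C$, and let $Y^{i-1}$ be its $(i-1)$-skeleton. Take the cofibre of $c$ times the attaching map $\Sigma^{-1}(Y/Y^{i-1})\to Y^{i-1}$. It realizes $C$ with the single differential $d_i$ multiplied by $c$.

*Step 2: directed strings.* Suppose all edges point the same way. Raising the weight of an edge multiplies one differential by a power of 2.

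If there is at most one fixed vertex, Step 1 lets us assume that every edge has the least possible weight. By (1.2), the string is then a shift of $S^{r,r}$, of a quotient of $S^{r,r}$ by a skeleton, or of the dual $S^{-r,-r}$. All of these are realized.

Suppose instead that both ends are fixed and that there is a free vertex. Since signs alternate, the number of free vertices is even, say $2j$. The string is not a shift of $N_j$, so some edge does not have the least possible weight. Let $a$ and $a'$ be the numbers of free vertices below and above this edge.

The spheres $\Sigma^{2j}S^{-a',-a'}$ and $S^{a,a}$ both have underlying dimension $a$, and $g$ acts on their homology by the same sign. The transfer of a nonequivariant degree one map is therefore a stable $G$-map
$$\Sigma^{2j}S^{-a',-a'}\longrightarrow S^{a,a}$$
of underlying degree 2. The source has cells in dimensions $a,\dots,2j$, and the target has cells in dimensions $0,\dots,a$. The chain map is thus concentrated in degree $a$, where it factors through the map $2:\mathbb Z\to\mathbb Z$ on homology. So the cofibre realizes $N_j$ with the chosen edge doubled. Step 1 gives the required weights.

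*Step 3: other strings, and bands.* Cut the diagram into maximal directed paths. These meet only at sources and sinks, and each contains at most one fixed vertex. Realize each path by Step 2, and remove its top cell.

Glue the resulting spectra along the bottom cells that correspond to common sinks. For each source, attach one cell by the sum of the attaching maps of the one or two paths starting there. This realizes the diagram.

For a band of rank $r$, use $r$ copies of each spectrum, and precompose the attaching map of one path with the integer lift of the monodromy. ∎

## 5. Proof of Theorem C

Write $S=S^{n,k}$. Choose an invariant triangulation of $M$ in which every invariant simplex is fixed pointwise. Then $C_i(M)$ is free for $i>n-k$. We represent $\omega$ by a chain map $C(M)\to S$.

**Lemma 5.1.** Let $Q$ be a complex of $\mathbb ZG$-modules such that $Q_i$ is a sum of copies of $\mathbb ZG$ and $\mathbb F_2G$ for $n-k<i\le n$. Let $z\in Q_n$ be a cycle with $gz=(-1)^kz$. Then some chain map $S\to Q$ sends the fundamental cycle $\nu_ke_k$ to $z$.

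*Proof.* In the stated degrees, $\ker\nu_{j+1}=\operatorname{im}\nu_j$. So $z=\nu_kc_k$ for some $c_k$.

Suppose $j\ge1$ and $\nu_{j+1}c_{j+1}$ is a cycle. Then $dc_{j+1}\in\ker\nu_{j+1}$, so $dc_{j+1}=\nu_jc_j$ for some $c_j$, and this is again a cycle. Finally, $c_0=dc_1$ is killed by $\nu_1=1-g$. By (1.2), the assignment $e_j\mapsto c_j$ is a chain map. ∎

**Part 1.** If $M$ is orientable, $g$ acts on its fundamental cycle by $(-1)^k$. Lemma 5.1 gives $\phi:S\to C(M)$ such that $\omega\phi$ has underlying degree $\pm1$. Since $[S,S]=\mathbb Z$, this composite is an equivalence.

From now on $M$ is nonorientable.

**Part 2.** We proceed in three steps.

*Step 1: the annihilator lies in $2\mathbb M$.* Apply Lemma 5.1 to the fundamental cycle of $C(M)/2$. The composite
$$S\to C(M)/2\xrightarrow{\omega}S/2$$
is nonzero on underlying homology. It is therefore the unit of $H^{0,0}(pt;\underline{\mathbb F}_2)=\mathbb F_2$. So $m\omega=0$ forces $m$ into the kernel of $\mathbb M\to\mathbb M_2$. This kernel is $2\mathbb M$, which is spanned by the classes $2x^j$ and $2\theta/x^j$.

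*Step 2: the listed elements annihilate $\omega$.* Let $\eta$ generate $H^n(M;\mathbb Z)=\mathbb Z/2$, and let $\operatorname{tr}_q:H^n(M;\mathbb Z)\to H^{n,q}(M)$ be the transfer. We use the relation $\operatorname{tr}\circ\operatorname{res}=2$ and Frobenius reciprocity. Since $\omega$ restricts to $\eta$, they give
$$2x^j\omega=\operatorname{tr}_{k+2j}\eta,\qquad(\theta/x^j)\,\omega=\operatorname{tr}_{k-2j-2}\eta.$$
Hence $4$ and all $2\theta/x^j$ annihilate $\omega$.

Suppose $e<\infty$, and let $B$ be a component of codimension $b$ that is not good. A point $y\in B$ and a local orientation $o$ of $M$ at $y$ determine a generator of $H^{n,b}(M,M-y)\cong\mathbb Z$. Its image $\omega(y,o)\in H^{n,b}(M)$ restricts to $\eta$.

If $b-k$ is odd, the forgetful exact sequence
$$H^{n,b}(M)\xrightarrow{\operatorname{res}}H^n(M;\mathbb Z)\xrightarrow{\operatorname{tr}}H^{n,b-1}(M)$$
gives $\operatorname{tr}_{b-1}\eta=0$. Here $b-1=k+2e$.

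If $b-k$ is even, then $w_1(M)|_B\ne0$, so the space of pairs $(y,o)$ is connected. Linear charts show that $\omega(y,o)$ is locally constant. Therefore $\omega(y,o)=\omega(y,-o)=-\omega(y,o)$, and $\operatorname{tr}_b\eta=2\omega(y,o)=0$. Here $b=k+2e$.

In both cases $2x^e\omega=0$.

*Step 3: $2x^j\omega\ne0$ for $0\le j<e$.* The hypothesis says that $b\ge k+2j+2$. In particular, all components of codimension $k$ are good.

Subdivide so that an invariant regular neighbourhood $U$ of the good components is a subcomplex. Let $M'$ be the closure of $M-U$. We may take the disc defining $\omega$ inside $U$, and choose the chain map $\omega$ to vanish on $C(M')$.

The manifold $U$ is orientable, and $g$ multiplies its orientation by $(-1)^k$. The $n$-simplices of $M$ are permuted freely. So we can orient all of them, coherently on $U$, in such a way that their sum $z$ satisfies $gz=(-1)^kz$. Then $dz\in2C(M')$.

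Apply Lemma 5.1 to $z$ in $Q=C(M)/2C(M')$. Each $Q_i$ is a sum of orbit modules and their reductions mod 2, so invariant elements of $Q$ lift to invariant chains. The resulting map therefore lifts to a graded $G$-map $\phi:S\to C(M)$ satisfying
$$d\phi-\phi d=2\psi,\qquad d\psi+\psi d=0,\tag{5.2}$$
where $\psi:S\to C(M')$ has degree $-1$. Since $\omega\psi=0$, the map $\omega\phi$ is a chain map. Its underlying degree is $\pm1$.

Put $S'=S^{n,k+2j}$, and suppose that $2x^j\omega=dh+hd$ for a homotopy $h:C(M)\to S'$. Then
$$2x^j\omega\phi=d(h\phi)+(h\phi)d+2h\psi.$$
On $C(M')$ we have $dh+hd=0$, so $h\psi$ is a chain map. The group $[S,S']=\mathbb Z\{x^j\}$ is torsion-free. It follows that $h\psi\simeq\pm x^j$.

The fixed simplices of $M'$ have dimension at most $n-b\le n-k-2j-2$. The complex $S'$ vanishes below degree $n-k-2j$, so $h$ kills these simplices. Thus $x^j$ factors through a shift of $C(M')/C((M')^G)$, whose terms are free. By (1.1), a power of $\rho$ kills $x^j$. This contradicts $\rho^{-1}\mathbb M=\mathbb F_2[\rho^{\pm1},x]$.

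The three steps determine the annihilator in every bidegree.

**Part 3.** Model $K$ by $K_i=S_i\oplus S_{i+1}$, with $d(u,v)=(du,\,2u-dv)$. Lift the map $S\to C(M)/2$ of Step 1 to obtain $\phi$ and $\psi$ satisfying (5.2), now with $\psi$ taking values in $C(M)$. Since $\omega$ has order 2, we can write $2\omega=dh+hd$. Then
$$K\to C(M),\quad(u,v)\mapsto\phi u+\psi v,\qquad\qquad C(M)\to K,\quad c\mapsto(\omega c,hc)$$
are chain maps. Their composite is nonzero on $H_n(K;\mathbb F_2)$, because $\omega\phi$ preserves the mod 2 fundamental cycle.

As $S$ is invertible, $[K,K]$ is the endomorphism ring of $T\xrightarrow{2}T$, which is $\mathbb Z/2$. So the composite is the identity. Finally, $H^{*,*}(K)=[S,S^{*,*}/2]=\Sigma^{n,k}\mathbb M_2$. ∎

## 6. Dimensions two and three

### Surfaces

Let $X$ be a closed connected surface with a nontrivial, nonfree involution. Suppose it has $f$ isolated fixed points and $c$ fixed circles, and put $\beta=\dim H_1(X;\mathbb F_2)$. Let $D$ be as in Example 3.3, and let $K$ be the fibre of 2 on $S^{2,1}$.

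**Corollary 6.1.** The complex $\tilde C(X)$ is the sum of one top summand and of copies of $S^{1,0}$, $S^{1,1}$ and $F[1]$, with the following multiplicities.

| case | top summand | $S^{1,0}$ | $S^{1,1}$ | $F[1]$ |
|---|---|---|---|---|
| orientable, $c=0$ | $S^{2,2}$ | $0$ | $f-2$ | $(\beta-f)/2+1$ |
| orientable, $c>0$ | $S^{2,1}$ | $c-1$ | $c-1$ | $\beta/2-c+1$ |
| nonorientable, $c=0$ | $S^{0,1}\otimes D$ | $0$ | $f-2$ | $(\beta-f)/2$ |
| nonorientable, $f=0$, all circles two-sided | $D$ | $c-1$ | $c-1$ | $\beta/2-c$ |
| other nonorientable cases | $K$ | $c-1$ | $f+c-2$ | $(\beta-f)/2-c+1$ |

*Proof.* There are no Moore summands, since $H_*(X)$ has no odd torsion. By (2.5), there is one free vertex $z$ of degree 2. All other vertices are free of degree 1, or fixed of degree 0 or 1.

A summand not containing $z$ is thus a single vertex or a single $+$ edge. Since $\tilde H_0(X)=0$, it is $S^{1,0}$, $S^{1,1}$ or $F[1]$.

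Theorem C identifies the summand containing $z$, except in the third and fourth rows. There it says that $\omega$ has order 4.

In these two rows $H_2(X;\mathbb Z)=0$, so $z$ has edges of both signs. The twisted group $H^2(X/G,X^G)$ is the top compactly supported cohomology of a connected surface, so it is $\mathbb Z$ or $\mathbb Z/2$. Hence the $-$ edge $z\to u$ has weight 1.

If $k=1$, then $X/G$ has boundary and $H^2(X/G)=0$. By Proposition 3.1, the $+$ edge of $z$ has weight 1. If $k=2$, then $X/G$ is a closed surface and there is no fixed vertex of degree 1, so the $+$ edge has weight 2.

The only possible further edge goes from $u$ to a fixed vertex of degree 0. It has weight 1 because $\tilde H_0(X)=0$. If this edge is present and $k=1$, the summand is $K$. If it is absent and $k=2$, all vertices of the summand are free. In either case Section 3 shows that 2 kills $H^{2,k}(X)$, a contradiction. The remaining possibilities are $D$ for $k=1$, and $\tau D[-1]=S^{0,1}\otimes D$ for $k=2$.

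The multiplicities follow by counting fixed vertices with (2.5) and then computing $\beta$. ∎

For a free action, put $Y=X/G$ and let $0\ne w\in H^1(Y;\mathbb F_2)$ classify the cover. All vertices are free. There is one vertex $o$ in degree 0 and one vertex $z$ in degree 2.

All torsion in the ordinary and twisted integral cohomology of $Y$ has order 2. So every edge is $1+g$ or $1-g$. The transposes of these two kinds of edges give the Bocksteins $Sq^1$ and $Sq^1+w$ on $H^*(Y;\mathbb F_2)$. Thus the edges are:

- a $-$ edge $v\to o$;
- a $+$ edge $z\to u_+$, exactly when $w_1(Y)\ne0$;
- a $-$ edge $z\to u_-$, exactly when $w_1(Y)\ne w$.

We have $u_-\ne v$, since a vertex meets at most one $-$ edge. We have $u_-\ne u_+$, since multiplication by $w$ is nonzero on $H^1(Y;\mathbb F_2)$. Finally, $u_+=v$ exactly when $Sq^1w=w^2\ne0$. All other vertices give copies of $F[1]$. This determines $C(X)$ in the free case.

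### Proof of Theorem D

The fixed set is a link, so $k=2$. By Theorem C, $\tilde C(M)\simeq S^{3,2}\oplus\tau P$ for some $P$. The sphere $S^{3,2}$ accounts for $H_3(M/G,M^G;\mathbb F_2)=\mathbb F_2$. By (2.5), the strings and bands of $\tau P$ therefore have fixed vertices only in degrees 0 and 1, and free vertices only in degrees 1 and 2.

By Proposition 3.2, the strings and bands of $P$ lie in degrees 0 and 1, except possibly for free vertices of degree $-1$. Edges into free vertices have coefficients in the proper ideal $(1+g,1-g)$. So a vertex of degree $-1$ would give $H_{-1}(P)\ne0$, contradicting $\tilde H_0(M)=0$. The Moore summands of $P$ also lie in degrees 0 and 1, since $H_*(M)$ has torsion only in degree 1. This proves the first assertion.

For the second, let $g$ rotate $S^3=\partial D(\mathbb R^{4,2})$. Take an invariant framed link whose components are either strongly invertible or exchanged in pairs. Orient it so that $g$ reverses its orientation. Let $V$ be the permutation module on its components, and let $\Lambda:V\to V^*$ be its linking matrix.

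Attach 2-handles equivariantly along the link to obtain a 4-manifold $W$. Each invariant handle is $D(\mathbb R^{2,1})\times D(\mathbb R^{2,1})$. Any integer framing is allowed on such a handle, because the twists of $S^1\times D^2$ commute with complex conjugation.

Let $M=\partial W$. Let $M_0$ be $M$ with a small invariant open ball removed, centred on the axis and away from the handles. Then $W$ is equivalent to the wedge of the core spheres, and $W/M_0$ to the wedge of the cocore spheres. Hence
$$\tilde C(W)\simeq S^{2,1}\otimes V,\qquad\tilde C(W/M_0)\simeq S^{2,1}\otimes V^*.$$
Maps between these objects form the group $\operatorname{Hom}_G(V,V^*)$, so they are detected on underlying homology. There the quotient map induces $\Lambda$. It follows that $\tilde C(M_0)\simeq S^{1,1}\otimes\operatorname{cone}(\Lambda)$. The map $M\to M/M_0=S^{3,2}$ splits on chains by Theorem C, so $P\simeq\operatorname{cone}(\Lambda)$.

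The unknot with framing $2^m$ realizes $T\xrightarrow{2^m}T$. Any other summand $\phi:P_1\to P_0$ on our list has no entry between two fixed generators. For it, take
$$V=P_1\oplus P_0^*,\qquad\Lambda=\begin{pmatrix}0&\phi^*\\ \phi&0\end{pmatrix}.$$

To obtain this matrix, start with a symmetric unlink. Every nonzero entry of $\Lambda$ involves two distinct orbits of components, at least one of them free. Band-sum a component of the free orbit with a suitably oriented meridian of the other component, and perform the conjugate band sum at the same time. By general position the two bands can be taken disjoint from each other and from the axis. This changes the chosen linking number and its conjugate by $\pm1$, and changes no other linking number.

Repeat until the linking numbers are those of $\Lambda$, and give every component framing zero. Then $P\simeq\operatorname{cone}(\phi)\oplus\operatorname{cone}(\phi^*)$, as required. ∎
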